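\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\def\Eq#1{Eq.\ (\ref{#1})}
\def\>{\rangle}
\def\<{\langle}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Ds}{{\cal D}}
\newcommand{\ul}{\underline}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\adj}{{\rm adj}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the Uniqueness of the Velocity Basis for Unstable States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An unstable particle is described by a representation of the causal
Poincar\'e semigroup with complex mass. We show that every such
representation by Hilbert space contractions is spanned by kets of real
4-velocity, each of which is brought to rest by one boost. No basis is
assumed in advance. The irreducible representations are the minimally
complex ones, with the scalar product modified by a function of the Lorentz
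Casimir operators. Invariance under space-time inversion makes this function
constant. Complex mass and spin then fix the representation, and the
lifetime equals the inverse width. Without this invariance, every longer
lifetime also occurs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

In Wigner's theory, mass and spin determine the representation of the
Poincar\'e group carried by a stable massive particle \cite{Wigner}. For a
decaying particle the mass is complex, and only translations into the
forward light cone are kept. These translations may lower the probability,
so they are represented by contractions. We ask how much of Wigner's
classification survives.

Two kinds of representation have been proposed. Refs.\
\cite{Beltrametti,Schulman,Comi} admit general complex 4-momenta. Refs.\
\cite{Zwanziger,BKWK,BKW} keep only the momenta $\sqrt{\sm_r}\,u$, where
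$\sm_r$ is the position of the resonance pole and $u$ is a real 4-velocity.
The latter are the minimally complex, or Gamow, representations $[\sm_r,j]$.
They have also been obtained in a point-form field model \cite{Gadella}. Tay
and Wickramasekara \cite{TW} showed that one boost brings to rest a
superposition of mass eigenkets with a common velocity, but in general not
one with a common momentum. Exner \cite{Exner} showed that translation
invariance of the space of undecayed states conflicts with unitarity of the
boosts, and Williams \cite{Williams} constructed the unitary dilation of
Zwanziger's representation.

These results concern bases or representations that are given beforehand.
They leave open whether the velocity basis is a choice or a necessity. The
obstacle is that contractions need not be normal, so that neither the
spectral theorem nor Mackey's imprimitivity theorem \cite{Mackey} applies.
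Non-unitary classifications are known for motion groups with a compact
homogeneous part \cite{CD,GE}, and Ref.\ \cite{GE} gives a general algebraic
version. They rely on a decomposition into finite-dimensional
representations of the homogeneous group. The unitary Lorentz
representations that occur here have no such decomposition.

We shall assume only Lorentz covariance, continuity, non-increase of
probability and $P^2=\sm_r$. We prove that a complete system of velocity
kets always exists (Theorem \ref{T1}). Every irreducible representation is a
Gamow representation with a reweighted scalar product, and we give complete
invariants for it (Theorem \ref{T2}). It is unitarily equivalent to
$[\sm_r,j]$ exactly when it is invariant under space-time inversion (Theorem
\ref{T3}). Finally, we determine which uniform exponential decay rates are
compatible with a given pole (Theorem \ref{T4}). Thus the comparison of two
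bases in Ref.\ \cite{TW} is replaced by a theorem on all representations.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semigroup Representations with Complex Mass}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The metric is $(+,-,-,-)$. We write $V_+$ for the open forward cone,
$|a|=\sqrt{a^2}$, and $n_0=(1,{\bf 0})$. The 4-velocities $u$ form the unit
hyperboloid $X\subset V_+$, with measure $du=d^3u/u^0$. The group
$G=SL(2,\mathbb C)$ acts on $\ul x=x^0+{\bf x}\cdot\boldsymbol\sigma$ by
$\ul{gx}=g\ul xg^\dagger$, and $\det\ul x=x^2$. The standard boost is
$L_u=\ul u^{1/2}$. We fix
\begin{align}
 m=\sqrt{\sm_r}=M-i\Gamma/2=|m|e^{-i\theta},\qquad M,\Gamma>0,\qquad
 0<\theta<\pi/2 .
\end{align}

By a {\it representation} we mean a strongly continuous unitary
representation $U$ of $G$ on a Hilbert space $\Hs\neq0$, together with a
strongly continuous family $T(a)$, $a\in\overline V_+$, such that
\begin{gather}
 T(0)=1,\qquad T(a)T(b)=T(a+b),\qquad \|T(a)\|\le1,\qquad
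 U(g)T(a)U(g)^{-1}=T(ga), \label{rep}\\
 (\Box+\sm_r)T=0\quad\hbox{in }V_+ . \label{KG}
\end{gather}
\Eq{KG} is understood for matrix elements, in the sense of distributions.
With $T(a)=e^{-ia\cdot P}$ it reads $P^2=\sm_r$. A representation is {\it
irreducible} if $0$ and $\Hs$ are the only closed subspaces invariant under
$U$ and $T$. A set of vectors is {\it total} if its span is dense.

We write the Gamow representation $[\sm_r,j]$ in terms of spinor wave
functions \cite{Joos,Weinberg}. Let $D$ be the holomorphic representation of
$G$ on $\mathbb C^{2j+1}$, in the usual basis $f_{j_3}$, so that
$D(g^\dagger)=D(g)^\dagger$ and $D(\bar g)=\overline{D(g)}$. The space
$\Hs_j$ consists of functions $\beta:X\to\mathbb C^{2j+1}$, with
\begin{align}\label{Gamow}
 \|\beta\|^2=\int du\,\beta(u)^\dagger D(\ul u)^{-1}\beta(u),\qquad
 (U_j(g)\beta)(u)=D(g)\beta(g^{-1}u),\qquad
 (T_j(a)\beta)(u)=e^{-ima\cdot u}\beta(u).
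\end{align}
The usual Wigner components $c_{j_3}$ are given by
$\beta(u)=\sum c_{j_3}(u)D(L_u)f_{j_3}$. We shall use the wave packets
\begin{align}\label{packets}
 \alpha(a,f)(u)=e^{-a\cdot u}f,\qquad
 \alpha'(a,f)(u)=e^{-a\cdot u}D(\ul u)f,\qquad
 a\in V_+,\ f\in\mathbb C^{2j+1}.
\end{align}
Each of the two sets is total in $\Hs_j$, by uniqueness of the Laplace
transform.

To compare a given representation with $[\sm_r,j]$ we use closed
intertwining operators, in the manner of Naimark \cite{Naimark}. A {\it Gamow
map of spin $j$} is a closed, densely defined, injective operator $J$ from
$\Hs_j$ to $\Hs$, whose domain is invariant under $U_j$ and $T_j$, and which
satisfies on this domain
\begin{align}\label{J}
 JU_j(g)=U(g)J,\qquad JT_j(a)=T(a)J .
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Velocity Operator from the Light Cone}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Ds$ be the span of the vectors $\int d^4a\,h(a)T(a)\psi$ with
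$h\in C_c^\infty(V_+)$ and $\psi\in\Hs$. It is dense, and it is invariant
under every bounded operator that commutes with $T$. For $\psi\in\Ds$, the
function $T(x)\psi$ extends smoothly to a neighborhood of $\overline V_+$
and has bounded derivatives. Hence the operators $V_\mu=P_\mu/m$ are defined
on $\Ds$, preserve it, commute, and satisfy $V^2=1$. For $n\in X$ we write
$T(tn)=e^{-imtA_n}$. Being dense and invariant, $\Ds$ is a core for $A_n$
\cite{EN}, and $A_n=n\cdot V$ on it.

The operators $V_\mu$ need not be self-adjoint. Nevertheless
$e^{-a\cdot V}$ exists and decays exponentially, even when $\|T(a)\|=1$.

\begin{lemma}\label{L1}
There are bounded operators $E(a)$, $a\in V_+$, smooth in norm as functions
of $a$, with the following properties.
\begin{itemize}
\item[(a)] $E(a)$ is an absolutely convergent strong integral of the $T(y)$
against a scalar kernel that depends only on $m$ and $a$. Also
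$U(g)E(a)U(g)^{-1}=E(ga)$.
\item[(b)] For each $t_0>0$ there are $C,c>0$ with
$\|E(a)\|\le Ce^{-c|a|}$ for $|a|\ge t_0$. For fixed $t>0$ there is $C$ with
$\|A_n^kE(tn)\|\le C^{k+1}k!$ for all $k$.
\item[(c)] For $\psi\in\Ds$, $E(\epsilon a)\psi\to\psi$ as $\epsilon\to0$,
and $\partial_\mu E(a)\psi=-E(a)V_\mu\psi$.
\item[(d)] $E(a)E(b)=E(a+b)$ and $\Box E=E$.
\end{itemize}
\end{lemma}

{\it Proof.} The fundamental solution of the wave equation gives Kirchhoff's
identity
\begin{align}
 \phi(0)=\frac1{4\pi}\int\frac{d^3y}{y^0}\,(\Box\phi)(y),\qquad
 y=(|{\bf y}|,{\bf y}),
\end{align}
for smooth $\phi$ that decay rapidly on the cone together with their
derivatives. We apply it to $\phi(x)=e^{im\eta\,n\cdot x}T(x)\psi$, where
$\psi\in\Ds$ and $\eta=e^{r+i\varphi}$, with $r$ real and
$\theta<\varphi\le\pi$. This function decays exponentially on the cone,
since ${\rm Re}(-im\eta)=|m|e^r\sin(\varphi-\theta)>0$. Moreover,
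\begin{align}
 \Box\phi=-\sm_r(\eta n-V)^2\phi=-2\sm_r\eta\,(z-A_n)\phi,\qquad
 z=\tfrac12(\eta+\eta^{-1})=\cosh(r+i\varphi).
\end{align}
Since $\Ds$ is a core, and the integral below commutes with $A_n$ on $\Ds$,
we obtain
\begin{align}\label{res}
 (z-A_n)^{-1}=-\frac{\sm_r\eta}{2\pi}\int\frac{d^3y}{y^0}\,
 e^{im\eta\,n\cdot y}\,T(y),\qquad
 \|(z-A_n)^{-1}\|\le\frac{2e^{-r}}{\sin^2(\varphi-\theta)} .
\end{align}

Fix $\varphi_0$ with $\theta<\varphi_0<\pi/2$. Let ${\cal C}$ be the
hyperbola $z=\cosh(r+i\varphi_0)$, traversed downwards. On it,
${\rm Re}\,z\ge|z|\cos\varphi_0$. The closed region to its left corresponds
to $\varphi_0\le\varphi\le\pi$. This region contains $0$, and in it the
resolvent exists and is $O(1+|z|)$. As in the theory of holomorphic
semigroups \cite{EN}, we define
\begin{align}\label{E}
 E(tn)=\frac1{2\pi i}\int_{\cal C}dz\,e^{-tz}(z-A_n)^{-1},\qquad t>0 .
\end{align}
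Inserting \Eq{res} gives (a). It also gives smoothness, because derivatives
in $t$ and $n$ fall on the scalar kernel, and $e^{-tz}$ dominates all powers
of $|\eta|^{\pm1}$. Applying $A_n^k$ inserts a factor $z^k$ in \Eq{E}, and
both estimates in (b) follow.

For $\psi\in\Ds$ we expand
\begin{align}
 (z-A_n)^{-1}\psi=\sum_{k=0}^2z^{-k-1}A_n^k\psi
 +z^{-3}(z-A_n)^{-1}A_n^3\psi .
\end{align}
The sum does not contribute to \Eq{E}, as is seen by closing the contour to
the right. The last term is $O(|z|^{-2})$, so we may let $t\to0$ under the
integral and then close the contour to the left. The pole at $0$ gives
$\psi$. This proves the limit in (c).

Next, $\partial_tE(tn)=-A_nE(tn)$. Under a variation $\delta n$ tangent to
$X$, the resolvent identity gives
\begin{align}
 \delta(z-A_n)^{-1}\psi=-\partial_z(z-A_n)^{-1}(\delta n\cdot V)\psi .
\end{align}
Integration by parts yields $\delta E\,\psi=-tE\,(\delta n\cdot V)\psi$,
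which completes (c).

By (c) and $V^2=1$ we have $\Box E=E$. Also by (c), the vector
$E(a+\tau b)E((1-\tau)b)\psi$ is constant for $0\le\tau<1$, and it tends to
$E(a+b)\psi$ as $\tau\to1$. This proves (d). \hfill$\Box$

By (a), the construction of $E$ commutes with direct sums and with
restriction to closed invariant subspaces. If $T(a)$ is multiplication by
$e^{-ima\cdot w}$ for some complex 4-vector valued function $w$, then
Cauchy's formula shows that $E(a)$ is multiplication by $e^{-a\cdot w}$. In
particular, $E(a)=e^{-a\cdot u}$ on $\Hs_j$.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of the Velocity Basis}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{T1}
In every representation, the ranges of the Gamow maps of all spins together
span a dense subspace. Each Gamow map $J$ defines kets $|u\,j_3\>$, $u\in X$,
as functionals on a dense subspace of $\Hs$, such that for $\beta\in\dom J$
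\begin{align}\label{kets}
 J\beta=\int du\sum_{j_3}c_{j_3}(u)\,|u\,j_3\>,\qquad
 T(a)|u\,j_3\>=e^{-ima\cdot u}|u\,j_3\>,\qquad
 U(L_u^{-1})|u\,j_3\>=|n_0\,j_3\> .
\end{align}
\end{theorem}

To show this, we look in $\Hs$ for vectors that transform like the packets
(\ref{packets}). A {\it family of spin $j$} is a set of vectors $F(a,f)$,
with $a\in V_+$ and linear in $f\in\mathbb C^{2j+1}$, such that
\begin{align}\label{fam}
 U(g)F(a,f)=F(ga,D(g)f),\qquad E(b)F(a,f)=F(a+b,f).
\end{align}
A {\it dual family} $F'$ satisfies instead
\begin{align}\label{dual}
 U(g)F'(a,f)=F'(ga,D(g^\dagger)^{-1}f),\qquad
 E(b)^\dagger F'(a,f)=F'(a+b,f).
\end{align}
Both are smooth in $a$, by Lemma \ref{L1}. In $\Hs_j$, $\alpha$ is a family
and $\alpha'$ is a dual family.

\begin{lemma}\label{L2}
The families of all spins together are total in $\Hs$. So are the dual
families.
\end{lemma}

{\it Proof.} For $b\in V_+$, $\psi\in\Hs$ and $\ell\in\mathbb C^{2j+1}$ we
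set
\begin{align}\label{avg}
 F(a,f)=\int_Gdg\,\big(\ell^\dagger D(g^{-1})f\big)\,E(a)U(g)E(b)\psi .
\end{align}
Here $E(a)U(g)E(b)=E(a+gb)U(g)$, and
\begin{align}
 |a+gb|^2\ge2a\cdot gb={\rm tr}\big(\adj(\ul a)\,g\ul bg^\dagger\big)
 \ge c\|g\|^2 ,
\end{align}
where $\adj$ denotes the adjugate matrix. By Lemma \ref{L1}(b), the integrand
decays exponentially in $\|g\|$, whereas the Haar volume of $\|g\|\le R$
grows like a power of $R$. The integral therefore converges. Derivatives in
$a$ and $b$ may be taken under it, since
$\partial^kE(x)=\partial^kE(x_0)E(x-x_0)$ for $x_0,x-x_0\in V_+$. Invariance
of $dg$ and Lemma \ref{L1}(d) give \Eq{fam}.

Suppose that $\xi$ is orthogonal to all these vectors, and put
$Y=\<\xi,E(a+gb)U(g)\psi\>$. The matrix elements of the $D(g^{-1})$, taken
over all $j$, span the holomorphic polynomials on $G$. Hence
\begin{align}\label{mom}
 \int_Gdg\,Q(g)\,Y=0\qquad\hbox{for all }a,b\in V_+
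\end{align}
whenever $Q$ is a holomorphic polynomial.

We now extend \Eq{mom} to polynomials in $g$ and $\bar g$. Let $\ul\partial$
be the matrix obtained from $\ul x$ by replacing $x^\mu$ with
$\partial/\partial x_\mu$. Since $Y$ depends on $a$ and $b$ only through
$a+gb$, we have
\begin{align}\label{shift}
 \ul\partial_b\,g^\dagger\,Y=g^{-1}\ul\partial_a\,Y .
\end{align}
We multiply on the left by $\adj(\ul\partial_b)$ and use $\Box_bY=Y$. This
gives
\begin{align}
 g^\dagger\,Y=\adj(\ul\partial_b)\,g^{-1}\ul\partial_a\,Y .
\end{align}
Thus an antiholomorphic factor in \Eq{mom} can be traded for holomorphic
factors and derivatives in $a$ and $b$. By induction on the degree in
$\bar g$, \Eq{mom} holds for all polynomials.

The measure $Y\,dg$, regarded as a measure on the matrix space $\mathbb R^8$,
has exponential tails and vanishing moments. Its Fourier transform is real
analytic with zero Taylor series at the origin, so $Y=0$. At $g=1$ we find
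$\<\xi,E(a+b)\psi\>=0$ for all $a,b,\psi$. Lemma \ref{L1}(c) gives $\xi=0$.

For dual families we replace $E$ by $E^\dagger$ and $D(g^{-1})$ by
$D(g^\dagger)$ in \Eq{avg}. Then \Eq{mom} holds at first for antiholomorphic
$Q$. \Eq{shift} gives
$g^{-1}Y=\ul\partial_b\,g^\dagger\adj(\ul\partial_a)Y$, and the same argument
leads to $E(x)\xi=0$ for all $x\in V_+$. The operator $E(x)$ then annihilates
the vectors $\int d^4a\,h(a)T(a)\xi\in\Ds$. They vanish by Lemma \ref{L1}(c),
and so $\xi=0$. \hfill$\Box$

The next step is modeled on the determination of a two-point function by
covariance and a field equation.

\begin{lemma}\label{L3}
A family $F$ and a dual family $F'$ of different spins are orthogonal. If
their spins are equal, there is a constant $\lambda$ such that
\begin{align}\label{pair}
 \<F'(a',f'),F(a,f)\>=\lambda\,\<\alpha'(a',f'),\alpha(a,f)\> .
\end{align}
\end{lemma}

{\it Proof.} By Eqs.\ (\ref{fam}) and (\ref{dual}), the left side has equal
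derivatives in $a$ and in $a'$. It is therefore of the form
$f'^\dagger W(a+a')f$. By Lemma \ref{L1}, $\Box W=W$, and $W(tn_0)$ is
bounded as $t\to\infty$. If $D'$ belongs to the spin of $F'$, covariance
gives $W(x)=D'(g)^{-1}W(gx)D(g)$. In particular, $W(tn_0)$ intertwines two
irreducible representations of $SU(2)$. It vanishes for different spins and
is a scalar $w(t)$ for equal spins.

In the latter case $W(x)=w(|x|)$, and $w''+3w'/t=w$. The solutions are
spanned by $K_1(t)/t$ and $I_1(t)/t$, and the second is unbounded at
infinity. Finally,
\begin{align}\label{K1}
 \<\alpha'(a',f'),\alpha(a,f)\>=f'^\dagger f\int du\,e^{-x\cdot u}
 =4\pi f'^\dagger f\,\frac{K_1(|x|)}{|x|},\qquad x=a+a' ,
\end{align}
which proves \Eq{pair}. \hfill$\Box$

\begin{lemma}\label{L4}
The closed span of a family is invariant under $U$ and $T$.
\end{lemma}

{\it Proof.} Invariance under $U$ is clear. Let $\psi=F(a,f)$ and $n\in X$.
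For small $t>0$ we have $\psi=E(tn)F(a-tn,f)$, so
$\|A_n^k\psi\|\le C^{k+1}k!$. Since $T$ is bounded, $T(\tau n)\psi$ is real
analytic for $\tau\ge0$. Its derivatives at $\tau=0$ are multiples of
$A_n^k\psi=(-n\cdot\partial)^kF(a,f)$, which lie in the closed span. Hence
$T(\tau n)\psi$ lies in the closed span for all $\tau\ge0$. Lightlike
translations follow by continuity. \hfill$\Box$

\begin{lemma}\label{L5}
For each nonzero family $F$ of spin $j$, the assignment
$\alpha(a,f)\mapsto F(a,f)$ defines a closable linear operator, whose closure
is a Gamow map. Every Gamow map arises in this way.
\end{lemma}

{\it Proof.} The pairs $(\alpha(a,f),F(a,f))$ form a family in
$\Hs_j\oplus\Hs$. Their closed span ${\cal K}$ is invariant by Lemma
\ref{L4}. By Lemma \ref{L3}, every $(\beta,\psi)\in{\cal K}$ satisfies
\begin{align}\label{graph}
 \<F'(a',f'),\psi\>=\lambda\,\<\alpha'(a',f'),\beta\>
\end{align}
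for each dual family $F'$, with the right side replaced by zero if the spins
differ. If $\beta=0$, Lemma \ref{L2} gives $\psi=0$. Thus ${\cal K}$ is the
graph of a closed, densely defined operator $J$ obeying \Eq{J}. Since
$F\ne0$, Lemma \ref{L2} also supplies an $F'$ with $\lambda\neq0$. As
$\alpha'$ is total, $\psi=0$ implies $\beta=0$, so $J$ is injective.

Conversely, the graph of a Gamow map $J$ is a closed invariant subspace of
$\Hs_j\oplus\Hs$. By Lemma \ref{L2} it is spanned by families $(F_1,JF_1)$.
Lemma \ref{L3} and the totality of $\alpha'$ show that $F_1$ is either zero
or a multiple of $\alpha$. The graph is therefore the closed span of the
single family $(\alpha,J\alpha)$. \hfill$\Box$

{\it Proof of Theorem \ref{T1}.} The first statement follows from Lemmas
\ref{L2} and \ref{L5}. Let $\Phi$ consist of those $\xi\in\dom J^\dagger$ for
which $J^\dagger\xi$ is a continuous function. By \Eq{graph}, $\Phi$ contains
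all dual families, so it is dense. By \Eq{J}, it is invariant under $U(g)$
and $T(a)^\dagger$, and $J^\dagger$ intertwines these with $U_j(g)$ and
$T_j(a)^\dagger$. We define
\begin{align}
 \<\xi|u\,j_3\>=(J^\dagger\xi)(u)^\dagger D(L_u)^{-1}f_{j_3},\qquad
 \xi\in\Phi ,
\end{align}
and let operators act on the kets by duality. The first relation in
\Eq{kets} is then $\<\xi,J\beta\>=\<J^\dagger\xi,\beta\>$. The other two
follow from \Eq{Gamow} and the Hermiticity of $D(L_u)$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducible Representations and Space-Time Inversion}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We need one known fact about the Lorentz group. The representation $U_j$ is
the same as for a stable particle of spin $j$, and it decomposes as
\cite{Joos,CLS}
\begin{align}\label{Planch}
 U_j\simeq\bigoplus_{k=-j}^{j}\int_{\rho>0}^{\oplus}d\rho\;\pi_{k,\rho}.
\end{align}
The principal series representations $\pi_{k,\rho}$ in this formula are
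irreducible and pairwise inequivalent. They are distinguished by the two
Casimir operators, whose values determine $(k+i\rho)^2$ \cite{Naimark}.
Consequently, every self-adjoint operator that commutes with $U_j$ is a real
function of the Casimir operators.

We call such an operator $S$ a {\it weight} if it is positive and injective,
its domain is invariant under $T_j$, and
\begin{align}\label{weight}
 \|ST_j(a)\beta\|\le\|S\beta\|,\qquad \beta\in\dom S,\quad
 a\in\overline V_+ .
\end{align}
A weight defines contractions $T_S(a)$ on $\Hs_j$ by
$T_S(a)S\beta=ST_j(a)\beta$. The pair $(U_j,T_S)$ is a representation.
Indeed, \Eq{rep} is immediate, and
$\<\xi,T_S(a)S\beta\>=\<S\xi,T_j(a)\beta\>$ for $\xi,\beta\in\dom S$. This
gives weak continuity and \Eq{KG}. Strong continuity follows because it
holds on $\Ds$, which is weakly dense and hence dense.

\begin{theorem}\label{T2}
A representation is irreducible if and only if it is unitarily equivalent to
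$(U_j,T_S)$ for some spin $j$ and weight $S$. The spin is unique, and the
weight is unique up to a positive constant factor.
\end{theorem}

{\it Proof.} Suppose that a single family $F$, of spin $j$, is total. By
Lemma \ref{L3}, dual families of other spins vanish, and those of spin $j$
are determined by their constants $\lambda$. All dual families are thus
multiples of one, which is total by Lemma \ref{L2}. Exchanging the roles, we
see that all families are multiples of $F$. Every nonzero closed invariant
subspace contains a nonzero family, by Lemma \ref{L2}, and so equals $\Hs$.
Hence the representation is irreducible. This applies to $(U_j,T_S)$, because
$S$ is a Gamow map with dense range and $S\alpha$ is a total family by Lemma
\ref{L5}.

Conversely, in an irreducible representation any nonzero family is total, by
Lemma \ref{L4}. Its Gamow map $J$ has dense range. In the polar
decomposition $J=ZS$, the operator $Z$ is therefore unitary, and
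$S=(J^\dagger J)^{1/2}$ is positive and injective. Since $U$ and $U_j$ are
unitary, \Eq{J} implies that $S$ commutes with $U_j$ and that
$Z^{-1}UZ=U_j$. It also gives $Z^{-1}T(a)ZS\beta=ST_j(a)\beta$. Thus $S$ is a
weight and $Z^{-1}TZ=T_S$.

We have seen that all families are proportional. So $j$ is unique, and $J$
is unique up to a factor. The same then holds for $S$. \hfill$\Box$

Theorem \ref{T2} settles the status of the other complex momenta. Let
$k=p-iq$, with $k^2=\sm_r$ and $q\in\overline V_+$, and suppose that $p$ and
$q$ are not parallel. An example is the momentum-basis label
$k=(\sqrt{{\bf p}^2+\sm_r},{\bf p})$ with real ${\bf p}\ne0$. Since
$2p\cdot q=M\Gamma>0$, the vectors $p$ and $q$ span a timelike plane, and the
little group of $k$ is $U(1)$. Consider the representation induced from $k$
with helicity $\sigma$, on square integrable sections over the orbit. By
induction in stages, its Lorentz part is
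$U_{|\sigma|}\oplus U_{|\sigma|+1}\oplus\cdots$. This has infinite
multiplicity, so it is not equivalent to any $U_j$. The representation
therefore has proper closed invariant subspaces. No point of the orbit has a
rest frame, and yet, by Theorem \ref{T1}, the space is spanned by
superpositions of velocity kets.

It remains to decide when the velocity kets have their usual normalization.
In a unitary theory, space-time inversion is an antiunitary operator $\Theta$
that commutes with the Lorentz transformations and reverses the
translations. It is $PT$, or $CPT$ for a particle that is its own
antiparticle. If it preserves the space of undecayed states, the
translations compressed to that space satisfy
\begin{align}\label{PT}
 \Theta U(g)=U(g)\Theta,\qquad \Theta T(a)=T(a)^\dagger\Theta .
\end{align}

\begin{theorem}\label{T3}
An irreducible representation admits an antiunitary $\Theta$ satisfying
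\Eq{PT} if and only if it is unitarily equivalent to a Gamow representation
$[\sm_r,j]$.
\end{theorem}

{\it Proof.} The real orthogonal matrix $C=D(i\sigma_2)$ satisfies
$C\overline{D(g)}C^{-1}=D(g^\dagger)^{-1}$. It follows that
\begin{align}
 (\Theta_j\beta)(u)=D(\ul u)\,C\,\overline{\beta(u)}
\end{align}
is antiunitary on $\Hs_j$ and satisfies \Eq{PT} for $(U_j,T_j)$. This proves
one direction. We note that $\Theta_j\alpha(a,f)=\alpha'(a,C\bar f)$.

Now let $\Theta$ satisfy \Eq{PT} for $(U_j,T_S)$. By Lemma \ref{L1}(a),
$\Theta E(a)=E(a)^\dagger\Theta$. Hence
$F'(a,C\bar f)=\Theta S\alpha(a,f)$ defines a dual family. Pairing it with
the family $S\alpha$, we obtain from Lemma \ref{L3}
\begin{align}
 \<\Theta S\beta,S\gamma\>=\lambda\,\<\Theta_j\beta,\gamma\>
\end{align}
for all $\beta,\gamma$ in the span of the packets $\alpha$. This span is a
core for $S$ by Lemma \ref{L5}. Therefore $\Theta S\beta\in\dom S$ and
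$S\Theta S\beta=\bar\lambda\Theta_j\beta$.

The Casimir operators are quadratic, with real coefficients, in the
anti-Hermitian generators of $U_j$, and they are essentially self-adjoint on
the smooth vectors \cite{NS}. So they commute with $\Theta$. Since $S$ is a
real function of them, it also commutes with $\Theta$. We conclude that
$\Theta S^2\beta=\bar\lambda\Theta_j\beta$, and hence
\begin{align}
 \|S^2\beta\|=|\lambda|\,\|\beta\|
\end{align}
on a dense subspace. As $S^2$ is closed and positive, $S^2=|\lambda|$. Thus
$T_S=T_j$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consistency of the Lifetime with the Pole Position}
%%%%%%%%%%%%%%%%%%%%%%%%%%

For timelike $a$, the number $\|T(a)\|^2$ is the supremum of the survival
probabilities under a translation by proper time $|a|$. In the Gamow
representation it equals $e^{-\Gamma|a|}$. By Theorem \ref{T3}, the lifetime
defined in this way is $1/\Gamma$ in every irreducible representation with
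inversion symmetry. We now show that this symmetry cannot be omitted.

\begin{theorem}\label{T4}
Let $a$ range over $V_+$.
\begin{itemize}
\item[(a)] Every representation satisfies $\|T(a)\|\ge e^{-\Gamma|a|/2}$.
\item[(b)] For every $j$ and every $0\le\kappa\le\Gamma/2$, there is an
irreducible representation of spin $j$ with $\|T(a)\|=e^{-\kappa|a|}$.
\item[(c)] For every $j$, there is a continuum of unitarily inequivalent
irreducible representations of spin $j$ with $\|T(a)\|=e^{-\Gamma|a|/2}$.
\end{itemize}
\end{theorem}

{\it Proof.} (a) Choose $F$ and $F'$ with $\lambda\ne0$, and a unit vector
$f$. Eqs.\ (\ref{graph}) and (\ref{K1}) give
\begin{align}
 \<F'(n,f),T(tn)F(n,f)\>=\lambda\int du\,e^{-(2+imt)\,n\cdot u}
 =4\pi\lambda\,\frac{K_1(2+imt)}{2+imt}.
\end{align}
For large $t$, the modulus is asymptotic to a nonzero multiple of
$t^{-3/2}e^{-\Gamma t/2}$. Since $\|T(tn)\|\ge\|T(ktn)\|^{1/k}$, letting
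$k\to\infty$ proves the claim.

(b) Let $w=(\cos\varphi,0,0,i\sin\varphi)$ with $0\le\varphi\le\theta$. Then
$w^2=1$, and
\begin{align}
 q=-{\rm Im}(mw)=|m|(\sin\theta\cos\varphi,0,0,-\cos\theta\sin\varphi)
 \in\overline V_+,\qquad q^2=|m|^2(\sin^2\theta-\sin^2\varphi).
\end{align}
As $|m|\sin\theta=\Gamma/2$, we can choose $\varphi$ so that $|q|=\kappa$. On
$L^2(G)$, let $U$ be left translation, and let $T(a)$ be multiplication by
the function $g\mapsto e^{-ima\cdot gw}$. Its modulus is $e^{-a\cdot gq}$,
whose supremum is $e^{-\kappa|a|}$. This is a representation, and for
$\ell\neq0$ the functions
\begin{align}
 F(a,f)(g)=e^{-a\cdot gw}\,\ell^\dagger D(g^{-1})f
\end{align}
form a family of spin $j$. They are square integrable because
${\rm Re}(a\cdot gw)=\cos\varphi\;a\cdot gn_0\ge c\|g\|^2$. Their closed span
is invariant by Lemma \ref{L4}, and it is irreducible of spin $j$ by the
proof of Theorem \ref{T2}. For $f\ne0$, the function $\psi=F(b,f)$ is nonzero
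almost everywhere, so $\|T(ta)\psi\|^{1/t}\to e^{-\kappa|a|}$ as
$t\to\infty$. The norm of $T(a)$ on the closed span is therefore
$e^{-\kappa|a|}$.

(c) Let $d$ be the hyperbolic distance on $X$. Let $B_{uu'}\in G$ be the
boost in the plane of $u$ and $u'$ that takes $u'$ to $u$. Then
$B_{gu,gu'}=gB_{uu'}g^{-1}$ and $B_{u'u}=B_{uu'}^{-1}$, and $D(B_{uu'})$ is an
isometry for the pointwise norms in \Eq{Gamow}. Hence
\begin{align}
 (N\beta)(u)=\int_{d(u,u')\le1}du'\,D(B_{uu'})\beta(u')
\end{align}
is bounded and self-adjoint, commutes with $U_j$, and is not a scalar.

Put $h(u)=u^0-1$. The operator $h^{-1/2}Nh^{1/2}$ has a kernel supported in
$d(u,u')\le1$, with norm at most $(h(u')/h(u))^{1/2}$. The part with
$d(u,n_0)\le2$ is Hilbert--Schmidt, because $1/h$ is locally integrable in
three dimensions. The remaining kernel is uniformly bounded, and Schur's test
applies to it. So the operator has a finite norm $K$.

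For compactly supported $\beta$, let $\beta_t=e^{-imth}\beta$. Then
\begin{align}
 \frac{d}{dt}\<\beta_t,(1+\epsilon N)\beta_t\>
 \le-\big(\Gamma-2\epsilon|m|K\big)\<\beta_t,h\beta_t\>\le0
\end{align}
for all sufficiently small $\epsilon>0$. With
$S_\epsilon=(1+\epsilon N)^{1/2}$, this says that
\begin{align}
 \|S_\epsilon T_j(tn_0)\beta\|\le e^{-\Gamma t/2}\|S_\epsilon\beta\| .
\end{align}
By density, covariance and continuity, $S_\epsilon$ is a weight and
$\|T_{S_\epsilon}(a)\|\le e^{-\Gamma|a|/2}$. Equality follows from (a). No
two of the $S_\epsilon$ are proportional, so the representations are
inequivalent by Theorem \ref{T2}. \hfill$\Box$

For $\kappa<\Gamma/2$, the representations in (b) are not similar to
$[\sm_r,j]$, since a similarity preserves the decay rate. Thus $S$ and
$S^{-1}$ in Theorem \ref{T2} cannot both be required to be bounded. Part (c)
shows that even the mass, the spin and the exact value of $\|T(a)\|$ together
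do not fix an irreducible representation.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the real 4-velocity of an unstable particle need not be
postulated. It follows from Lorentz covariance, the complex mass shell
condition and the non-increase of probability. Every representation with
these properties is spanned by velocity kets, and the representations
induced from all other complex momenta are reducible.

An irreducible representation is labeled by its complex mass, its spin, and
a weight on the Lorentz principal series. We have characterized the possible
weights by the inequality (\ref{weight}), but have not listed them
explicitly. Inversion symmetry removes the weight. The label $[\sm_r,j]$ is
then complete, as mass and spin are for a stable particle, and the relation
between lifetime and width becomes a consequence of the symmetry.

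These results concern the exact semigroup description of decay. That
description is an idealization, since its unitary dilations have energy
unbounded below \cite{Williams}. States with non-exponential decay, such as
the hyperplane-dependent states of Ref.\ \cite{Fleming}, are outside our
assumptions.

\end{document}
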